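\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\title{An Elementary Proof of the Surface Area Deviation Bounds\\ for the Euclidean Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hoehner, Sch\"utt and Werner showed that, for large $N$, some polytope with $N$ vertices approximates the $n$-dimensional Euclidean ball with relative surface area deviation at most $cN^{-2/(n-1)}$, where $c$ does not depend on $n$. We give a short proof based on Carath\'eodory's theorem and the Cauchy--Schwarz inequality. It uses no integral geometry and no asymptotic formula for random polytopes. We also shorten the proof of their lower bound in terms of the number of facets.
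\end{abstract}

\section{Introduction and main results}

Why does a polytope approximate the ball so much better once it is allowed to cross the sphere? A polytope with $N$ vertices inside the Euclidean unit ball $B_2^n$ misses, for large $N$, a fraction of order at least $nN^{-\frac{2}{n-1}}$ of the volume \cite{GRS}. Ludwig, Sch\"utt and Werner \cite{LSW} found that the factor $n$ can be removed if the position of the polytope is free.

Hoehner, Sch\"utt and Werner \cite{HSW} obtained the same gain for the surface area deviation
\[
\Delta_s(K,L)=\vol_{n-1}(\partial(K\cup L))-\vol_{n-1}(\partial(K\cap L)).
\]
The purpose of this paper is to give an elementary proof of their main theorem, stated here with an explicit constant.

\begin{theo}[{\cite[Theorem 1]{HSW}}]\label{upper}
Let $n\geq3$. Whenever $N$ exceeds a threshold depending only on $n$, some polytope $P_N\subset\mathbb R^n$ with exactly $N$ vertices satisfies
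\[
\Delta_s(B_2^n,P_N)\leq 324\,\frac{\vol_{n-1}(\partial B_2^n)}{N^{\frac{2}{n-1}}}.
\]
\end{theo}

As in \cite{HSW,LSW}, we compare the convex hull of $N$ random points of the sphere with a smaller ball $rB_2^n$. In \cite{HSW}, the radius $r$ comes from M\"uller's asymptotic formula for the expected surface area \cite{Mueller}. The expected deviation is then reduced to beta integrals by Wendel's theorem \cite{Wendel} and two formulas of Miles \cite{Miles}, and the factor $n$ is gained through a cancellation between these integrals. Grote, Th\"ale and Werner \cite{GTW} carried this scheme over to smooth convex bodies, and Besau, Hoehner and Kur \cite{BHK} extended the bound to all intrinsic volumes.

Recently, Gorodzha, Hoehner and Kur \cite{GHK} proved that the optimal relative volume error has the still smaller order $n^{-1/2}N^{-\frac{2}{n-1}}$. As described in their introduction, their method analyzes the exact distribution of a random boundary point of the random polytope. We do not pursue the additional factor $n^{-1/2}$, and make no claim that Theorem \ref{upper} is the best available bound.

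The proof given here computes neither the distribution of a facet nor the expected surface area. We choose $r$ so that a cap cut off at distance $r$ from the origin contains, on average, $n$ of the $N$ points. Then we use twice that a facet has $n$ vertices.
\begin{itemize}
\item At most $n$ of the points determine where a given ray leaves the polytope. By symmetry, the facet hit by the ray cuts off a cap whose mean measure is at most about $n/N$. So the facets do not lie far inside $rB_2^n$ (Lemma \ref{inner}).
\item The squares of the $n$ barycentric coordinates on a facet sum to $\frac{2}{n+1}$ on average. By the Cauchy--Schwarz inequality, the boundary does not, on average, lie far outside $rB_2^n$ (Lemma \ref{outer}). This step is deterministic.
\end{itemize}
The first step is a known leave-one-out argument. It goes back to Efron \cite{Efron}, and is the sampling lemma of geometric optimization \cite{GW}; see also \cite{CC}. Barycentric coordinates on the facets of random polytopes have been exploited before, for instance in \cite{KK,GHK}. What appears to be new is Lemma \ref{outer}, together with the observation that the two one-sided estimates meet at the same radius.

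\medskip
The second result of \cite{HSW} is a lower bound in terms of facets. Kur \cite{Kur} showed that its order is optimal, and it was extended to other faces in \cite{HSW2}.

\begin{theo}[{\cite[Theorem 2]{HSW}}]\label{lower}
Let $n\geq2$. Every $n$-dimensional polytope $P\subset\mathbb R^n$ with at most $M$ facets satisfies
\[
\Delta_s(B_2^n,P)\geq\frac1{32}\,\frac{\vol_{n-1}(\partial B_2^n)}{M^{\frac{2}{n-1}}}.
\]
\end{theo}

For this theorem we keep the two projections onto the sphere used in \cite{HSW}. A pointwise bound on their Jacobians replaces the facet-by-facet estimates and the preliminary reductions on the position of $P$.

Each vertex of a simple polytope lies in exactly $n$ facets, and each facet has at least $n$ vertices. Hence there are no more facets than vertices, and the corollary drawn in \cite{HSW} follows.

\begin{cor}
The inequality of Theorem \ref{lower} also holds for every simple $n$-dimensional polytope with at most $M$ vertices.
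\end{cor}

\section{Notation and auxiliary lemmas}

We write $|x|$ for the Euclidean norm, $[x_1,\dots,x_m]$ for the convex hull, and $t_+=\max\{t,0\}$. Let $\omega$ be the surface area of $S^{n-1}=\partial B_2^n$ and $\sigma$ the uniform probability measure on $S^{n-1}$. In this section and the next, $n\geq3$.

Call a polytope $P$ \emph{admissible} if it is simplicial, its vertices lie on $S^{n-1}$, and it contains $2^{-1/n}B_2^n$. For $u\in S^{n-1}$, let $\rho(u)u$ be the point where the ray from $0$ through $u$ leaves $P$. For almost every $u$ this point lies in the relative interior of a facet, and we let $p(u)$ be the distance from $0$ to the hyperplane of that facet. Thus
\[
2^{-1/n}\leq p\leq\rho\leq1 .
\]
The angle between $u$ and the normal of the facet has cosine $p/\rho$. Therefore the surface element of $\partial P$ at $x=\rho(u)u$ is
\begin{equation}\label{element}
dx=\omega\,\frac{\rho(u)^n}{p(u)}\,d\sigma(u).
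\end{equation}

The first lemma collects what we need about the measure of a cap,
\[
s(t)=\sigma\{u\in S^{n-1}:u_1>t\},\qquad 0\leq t\leq1 .
\]

\begin{lemma}\label{caps}
Let $0<r<1$ and $\delta=\frac{2(1-r^2)}{n-1}$. Then
\begin{enumerate}
\item[\rm(i)] $1-r^2\leq(2n\,s(r))^{\frac2{n-1}}$;
\item[\rm(ii)] $(r^2-t^2)_+\leq\delta\,s(t)/s(r)$ for $0\leq t\leq1$;
\item[\rm(iii)] $\int(u_1^2-r^2)_+^2\,d\sigma(u)\leq4\delta^2s(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=\frac{n-1}{2}\geq1$. The cap is a graph over an $(n-1)$-dimensional ball of radius $\sqrt{1-t^2}$, so
\[
s(t)=\frac{(1-t^2)^k}{\omega}\int_{B_2^{n-1}}\frac{dy}{\sqrt{1-(1-t^2)|y|^2}}.
\]
The integral is at least $\vol_{n-1}(B_2^{n-1})\geq\frac12\vol_n(B_2^n)=\frac{\omega}{2n}$, which gives (i). The integral also decreases in $t$. Hence
\[
\left(\frac{1-t^2}{1-r^2}\right)^k=\left(1+\frac{r^2-t^2}{k\delta}\right)^k
\]
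is a lower bound for $s(t)/s(r)$ when $t\leq r$, and an upper bound when $t\geq r$. In the first case, Bernoulli's inequality gives (ii). In the second case we get $s(t)\leq s(r)e^{-(t^2-r^2)/\delta}$, and therefore
\[
\int(u_1^2-r^2)_+^2\,d\sigma=\int_0^\infty2v\,\sigma\{u_1^2-r^2>v\}\,dv
\leq4s(r)\int_0^\infty ve^{-v/\delta}\,dv=4\delta^2s(r).\qedhere
\]
\end{proof}

The next lemma is the only place where randomness is used.

\begin{lemma}\label{inner}
For all sufficiently large $N$ there is an admissible polytope with exactly $N$ vertices such that
\[
\int s(p(u))\,d\sigma(u)\leq\frac{2n}{N}.
\]
\end{lemma}

\begin{proof}
Choose $u,x_1,\dots,x_{N+1}$ independently according to $\sigma$. Let $G$ be the event that $P=[x_1,\dots,x_N]$ is admissible and has $N$ vertices. Hyperplanes are $\sigma$-null, so almost surely $P$ is simplicial and the $x_i$ are distinct; distinct points of the sphere are all vertices of their convex hull. Moreover, $P\supset2^{-1/n}B_2^n$ as soon as $x_1,\dots,x_N$ meet every member of a fixed finite cover of the sphere by sufficiently small caps. Thus $\prob(G)\geq\frac12$ for large $N$.

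Let $z$ be the last point of the ray through $u$ that belongs to $Q=[0,x_1,\dots,x_{N+1}]$. Call an index $i$ \emph{essential} if $z$ is not in the convex hull of $0$ and the $x_j$ with $j\neq i$. The point $z$ lies in a face of $Q$ of dimension at most $n-1$. By Carath\'eodory's theorem it is a convex combination of at most $n$ of the points $0,x_1,\dots,x_{N+1}$. So at most $n$ indices are essential, and by symmetry $N+1$ is essential with probability at most $\frac{n}{N+1}$.

Suppose that $G$ occurs. Almost surely the ray leaves $P$ through the relative interior of a facet $F$. If $x_{N+1}$ lies strictly beyond the hyperplane of $F$, the ray continues into the pyramid with base $F$ and apex $x_{N+1}$. Then $z\notin P$, and $N+1$ is essential. Given $u,x_1,\dots,x_N$, the point $x_{N+1}$ falls beyond this hyperplane with probability $s(p(u))$. Hence
\[
\E\left[\mathbf 1_G\int s(p(u))\,d\sigma(u)\right]\leq\frac{n}{N+1}.
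\]
Since $\prob(G)\geq\frac12$, some outcome in $G$ has the required property.
\end{proof}

The last lemma controls $\rho$ from above, wherever the vertices are placed.

\begin{lemma}\label{outer}
For every admissible polytope $P$ with $N$ vertices and every convex function $\phi:\mathbb R\to[0,\infty)$,
\[
\left(\int\phi(\rho(u))\,d\sigma(u)\right)^2\leq\frac{4N}{n}\int\phi(u_1)^2\,d\sigma(u).
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_N$ be the vertices. Write $\rho(u)u=\sum_i\lambda_i(u)x_i$ in the barycentric coordinates of the facet containing this point, with $\lambda_i(u)=0$ for the vertices outside that facet. Then $\rho(u)=\sum_i\lambda_i(u)\langle x_i,u\rangle$, and convexity gives
\[
\phi(\rho(u))\leq\sum_{i=1}^N\lambda_i(u)\,\phi(\langle x_i,u\rangle).
\]
By the Cauchy--Schwarz inequality and the rotation invariance of $\sigma$,
\begin{equation}\label{CS}
\left(\int\phi(\rho)\,d\sigma\right)^2\leq\left(\int\sum_{i=1}^N\lambda_i^2\,d\sigma\right)\cdot N\int\phi(u_1)^2\,d\sigma .
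\end{equation}
In an $(n-1)$-dimensional simplex, a given barycentric coordinate exceeds $t$ on a fraction $(1-t)^{n-1}$ of the volume. So on every facet the mean of $\sum_i\lambda_i^2$ equals $n\int_0^12t(1-t)^{n-1}\,dt=\frac{2}{n+1}$. Using $\rho^n/p\geq\frac12$, then (\ref{element}), and then $P\subset B_2^n$, we obtain
\[
\int\sum_i\lambda_i^2\,d\sigma\leq2\int\sum_i\lambda_i^2\,\frac{\rho^n}{p}\,d\sigma
=\frac{4}{n+1}\,\frac{\vol_{n-1}(\partial P)}{\omega}\leq\frac4n .
\]
Inserting this in (\ref{CS}) proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{upper}}

Let $N$ be large, let $P$ be the polytope of Lemma \ref{inner}, and define $r$ and $\delta$ by
\[
s(r)=\frac nN,\qquad \delta=\frac{2(1-r^2)}{n-1}.
\]
Since $r\to1$ as $N\to\infty$, we may assume that $r\geq2^{-1/n}$. We show that $P_N=r^{-1}P$ satisfies the theorem.

Consider the functions $a=\min\{p,r\}$ and $b=\max\{\rho,r\}$ on $S^{n-1}$. By Lemma \ref{caps}(ii) and Lemma \ref{inner},
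\begin{equation}\label{in}
\int(r^2-a^2)\,d\sigma\leq\frac{\delta N}{n}\int s(p)\,d\sigma\leq2\delta .
\end{equation}
By Lemma \ref{outer} with $\phi(t)=(t^2-r^2)_+$ and Lemma \ref{caps}(iii),
\begin{equation}\label{out}
\int(b^2-r^2)\,d\sigma\leq\left(\frac{4N}{n}\cdot4\delta^2\,\frac nN\right)^{1/2}=4\delta .
\end{equation}

For almost every $u$ we have $\rho(u)\neq r$. Near such a direction, one of the surfaces $\partial(P\cup rB_2^n)$ and $\partial(P\cap rB_2^n)$ coincides with $\partial P$, and the other with $rS^{n-1}$. So by homogeneity and (\ref{element}),
\[
\Delta_s(B_2^n,P_N)=\frac{\Delta_s(rB_2^n,P)}{r^{n-1}}
\leq\frac{\omega}{r^{n-1}}\int\left|\frac{\rho^n}{p}-r^{n-1}\right|d\sigma .
\]
Both $\rho^n/p$ and $r^{n-1}$ lie between $a^{n-1}$ and $b^n/a$. As $ar^{n-1}\geq\frac12$ and $a\leq b\leq1$,
\begin{equation}\label{pointwise}
\frac1{r^{n-1}}\left|\frac{\rho^n}{p}-r^{n-1}\right|\leq2(b^n-a^n)\leq n(b^2-a^2).
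\end{equation}
Now (\ref{in}), (\ref{out}) and Lemma \ref{caps}(i) give
\[
\frac{\Delta_s(B_2^n,P_N)}{\omega}\leq6n\delta=\frac{12n}{n-1}\,(1-r^2)
\leq18\left(\frac{2n^2}{N}\right)^{\frac2{n-1}}\leq\frac{324}{N^{\frac2{n-1}}},
\]
because $2n^2\leq18^{\frac{n-1}{2}}$ for all $n\geq3$.\hfill$\Box$

\medskip
\noindent{\bf Remark.} The same polytope gives the volume bound of \cite{LSW}. Indeed, the relative volume of $B_2^n\triangle P_N$ is $r^{-n}\int|\rho^n-r^n|\,d\sigma$. This is at most $\int2(b^n-a^n)\,d\sigma$, the integral of the middle term of (\ref{pointwise}), and hence at most $324\,N^{-\frac2{n-1}}$.

\section{Proof of Theorem \ref{lower}}

In this section $n\geq2$ and $P$ is any $n$-dimensional polytope. For $x$ in the relative interior of a facet with outer unit normal $\xi$, write $x=p\xi+y$ with $p\in\mathbb R$ and $y=y(x)$ orthogonal to $\xi$. The remaining points of $\partial P$ form a null set, as does $\partial P\cap S^{n-1}$, and we ignore both sets.

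\begin{prop}\label{tangential}
We have
\[
\Delta_s(B_2^n,P)\geq\frac12\int_{\partial P}\min\{|y|^2,1\}\,dx .
\]
\end{prop}

\begin{proof}
The deviation is the sum of
\[
D_1=\vol_{n-1}(S^{n-1}\setminus P)-\vol_{n-1}(\partial P\cap B_2^n),\qquad
D_2=\vol_{n-1}(\partial P\setminus B_2^n)-\vol_{n-1}(S^{n-1}\cap P).
\]
Move each $x\in\partial P$ with $|x|<1$ along its outer normal to the point $y+\sqrt{1-|y|^2}\,\xi$ of $S^{n-1}\setminus P$. This map is injective, since $x$ is the point of $P$ nearest to its image. Its Jacobian is $(1-|y|^2)^{-1/2}\geq1+\frac12|y|^2$. Hence $D_1\geq\frac12\int_{\partial P\cap B_2^n}|y|^2\,dx$.

If $u\in S^{n-1}$ is interior to $P$, the ray through $u$ leaves $P$ at a point of $\partial P\setminus B_2^n$. So the radial projection of $\partial P\setminus B_2^n$ covers almost all of $S^{n-1}\cap P$. For $|x|>1$ its Jacobian is
\[
\frac{|p|}{|x|^n}\leq\frac{1+p^2}{2|x|^2}=\frac12+\frac{1-|y|^2}{2|x|^2}\leq1-\frac12\min\{|y|^2,1\}.
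\]
Hence $D_2\geq\frac12\int_{\partial P\setminus B_2^n}\min\{|y|^2,1\}\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Surface area is monotone on convex sets, so
\[
\Delta_s(B_2^n,P)=\omega+\vol_{n-1}(\partial P)-2\vol_{n-1}(\partial(P\cap B_2^n))\geq\omega-\vol_{n-1}(\partial P).
\]
This settles the case $\vol_{n-1}(\partial P)\leq\omega/2$. Otherwise, put $t=(2M)^{-\frac1{n-1}}\leq1$. On each facet, the points with $|y|\leq t$ lie in an $(n-1)$-dimensional ball of radius $t$. Their total area is therefore at most
\[
Mt^{n-1}\vol_{n-1}(B_2^{n-1})=\tfrac12\vol_{n-1}(B_2^{n-1})\leq\frac\omega4 .
\]
So $|y|>t$ on a part of $\partial P$ of area at least $\omega/4$, and Proposition \ref{tangential} gives
\[
\Delta_s(B_2^n,P)\geq\frac{\omega t^2}{8}\geq\frac{\omega}{32\,M^{\frac2{n-1}}}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHK} F. Besau, S. Hoehner and G. Kur, Intrinsic and dual volume deviations of convex bodies and polytopes, arXiv:1905.08862.

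\bibitem{CC} G. Calafiore and M. C. Campi, Uncertain convex programs: randomized solutions and confidence levels, Math. Program. 102 (2005), 25--46.

\bibitem{Efron} B. Efron, The convex hull of a random set of points, Biometrika 52 (1965), 331--343.

\bibitem{GW} B. G\"artner and E. Welzl, A simple sampling lemma: analysis and applications in geometric optimization, Discrete Comput. Geom. 25 (2001), 569--590.

\bibitem{GRS} Y. Gordon, S. Reisner and C. Sch\"utt, Umbrellas and polytopal approximation of the Euclidean ball, J. Approx. Theory 90 (1997), 9--22.

\bibitem{GHK} Y. Gorodzha, S. Hoehner and G. Kur, Approximating the Euclidean ball by polytopes: surprising rates in high dimensions, arXiv:2610.34651.

\bibitem{GTW} J. Grote, C. Th\"ale and E. M. Werner, Surface area deviation between smooth convex bodies and polytopes, arXiv:1811.04656.

\bibitem{HSW} S. D. Hoehner, C. Sch\"utt and E. M. Werner, The surface area deviation of the Euclidean ball and a polytope, J. Theoret. Probab. 31 (2018), 244--267; arXiv:1510.03881.

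\bibitem{HSW2} S. Hoehner, C. Sch\"utt and E. M. Werner, Approximation of the Euclidean ball by polytopes with a fixed number of $k$-faces, arXiv:2510.22771.

\bibitem{KK} B. Klartag and G. Kozma, On the hyperplane conjecture for random convex sets, Israel J. Math. 170 (2009), 253--268.

\bibitem{Kur} G. Kur, Approximation of the Euclidean ball by polytopes with a restricted number of facets, arXiv:1705.00210.

\bibitem{LSW} M. Ludwig, C. Sch\"utt and E. Werner, Approximation of the Euclidean ball by polytopes, Studia Math. 173 (2006), 1--18.

\bibitem{Miles} R. E. Miles, Isotropic random simplices, Adv. Appl. Probab. 3 (1971), 353--382.

\bibitem{Mueller} J. S. M\"uller, Approximation of a ball by random polytopes, J. Approx. Theory 63 (1990), 198--209.

\bibitem{Wendel} J. G. Wendel, A problem in geometric probability, Math. Scand. 11 (1962), 109--111.

\end{thebibliography}

\end{document}
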